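# Dimensional reduction of entanglement entropy in top-down models

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that holographic entanglement entropy computed in ten or eleven dimensions always equals the Ryu-Takayanagi entropy of a lower-dimensional metric. We examine when this is true. For consistent truncations we prove equality for arbitrary regions, including global minimality of the uplifted surface. For Poincaré invariant solutions without a truncation we construct a reduced metric and bound the top-down entropy from both sides. On the Coulomb branch of $\mathcal N=4$ SYM the bounds give agreement through cubic order in the vevs, for regions of any shape. This is optimal. We give a criterion for exact agreement near the boundary and prove that, when it fails, no Poincaré invariant five-dimensional metric with a Fefferman-Graham expansion reproduces the entropies. It fails for every finite configuration of two or more separated D3-brane stacks. For branes spread along a line it holds only for the semicircle distribution.

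## 1 Introduction

Minimal surfaces have become a standard probe of holographic geometries since the work of Ryu and Takayanagi [1], its covariant extension [2] and its replica derivation [3]. In a static, asymptotically $AdS_{d+1}$ spacetime, the entropy of a boundary region $A$ is

$$S_{\rm RT}=\frac{\rm Area}{4G},\tag{1.1}$$

where the area is minimised over surfaces homologous to $A$. Solutions of string and M theory are instead $D$-dimensional and asymptotic to $AdS_{d+1}\times X$, with $X$ compact. There one minimises the Einstein frame area $\mathcal A$ over surfaces homologous to $A\times X$:

$$S_{\rm top}=\frac{\mathcal A}{4G_D},\qquad G_D=G\,{\rm Vol}(X).\tag{1.2}$$

Jones and Taylor [4] compared these formulae. They found agreement in several consistent truncations and, using Kaluza-Klein holography [5], to quadratic order in the vevs for general Coulomb branch solutions. The quadratic check was explicit for the lowest harmonic and indirect for the others. They then argued from the replica method that the formulae agree in general, and suggested using (1.2) to deduce the lower-dimensional metric.

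Related perturbative results appear in [6, 7]. Bombini and Fardelli [8] later showed that geodesics lift to extremal surfaces in factorisable $AdS_3\times S^3$ geometries, and Arora et al. [9] proved global minimality of the lift for direct products. Minimal surfaces that vary over the sphere have been studied in two-centre [10] and bubbling [11] geometries. Such variation is not by itself an obstruction to (1.1), because it depends on the coordinates and because the lower-dimensional metric can be redefined. To our knowledge it has not been settled whether a suitable metric always exists. In this paper we show that it does not, and we find how far the agreement extends.

In section 2 we prove that (1.1) and (1.2) agree exactly, for all regions, whenever the metric has the standard form of a consistent truncation. Warping and gauge fields are allowed.

In section 3 we turn to general Poincaré invariant solutions and take as radial coordinate the time $u$ needed for light to arrive from the boundary. The area functional then contains a density $\rho(u,\theta)$, with $\theta\in X$. Its average $\bar\rho(u)$ defines the metric

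$$d\bar s^2=\bar\rho^{\,2/(d-1)}\,(dx_\mu dx^\mu+du^2),\tag{1.3}$$

whose Ryu-Takayanagi entropy we call $\bar S$. If $\rho$ is independent of $\theta$ near the boundary, then $S_{\rm top}=\bar S$ for all small regions.

In section 4 we compute $\rho$ on the Coulomb branch. For any region contained in a small ball of radius $R$ we obtain

$$0\le \bar S-S_{\rm top}\le C R^{10},\tag{1.4}$$

and the difference is at least quartic in the vevs. We also show that $\rho$ depends on $\theta$ for every multi-centre solution, and we evaluate the leading difference for collinear branes.

Our main result, in section 5, is that no other choice of metric removes the difference. Suppose that $d\ge3$ and that $\theta$ dependence first enters $\rho$ at relative order $u^p$, with $p\ge d$. Then every Poincaré invariant $(d+1)$-dimensional metric with a Fefferman-Graham expansion gives the wrong entropy, either for small balls or for a half space with a short wavelength ripple. The replica argument for (1.2) is unaffected; what fails is its identification with (1.1). We conclude in section 6.

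## 2 Entanglement Entropy for Consistent Truncations

We use a standard reformulation of the minimal surface problem [12]. On a spacelike slice with a UV cutoff, the least area in the homology class of a boundary region is

$$\inf_\chi\int|\nabla\chi|\,d{\rm vol}.\tag{2.1}$$

Here $\chi$ is a function of bounded variation, equal to one on the region and to zero on the rest of the cutoff surface. No condition is imposed at infrared ends. Characteristic functions give areas, and the coarea formula shows that other functions give nothing smaller.

Let $G^o_{ab}$ be the asymptotic metric on $X$, with covariant derivative $D_a$. We write $\langle\cdot\rangle$ for the average over $X$ in this metric, and set the AdS radius to one. Consider a metric

$$ds^2=\Delta^{-2/(d-1)}g_{mn}(x)dx^mdx^n+G_{ab}(x,\theta)(d\theta^a+B^a_mdx^m)(d\theta^b+B^b_ndx^n)\tag{2.2}$$

with

$$\Delta=\sqrt{\det G/\det G^o},\qquad D_aB^a_m=0 .$$

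The sphere truncations to gauged supergravity have this form, with $B^a_m$ built from Killing vectors [13]. So do the truncations considered in [4].

Take any spacelike slice of $g$ and its preimage in (2.2). With $\mathcal D_i=\partial_i-B_i^a\partial_a$ we have

$$|\nabla\chi|^2=\Delta^{2/(d-1)}|\mathcal D\chi|_g^2+G^{ab}\partial_a\chi\partial_b\chi,\qquad d{\rm vol}=\Delta^{-1/(d-1)}d{\rm vol}_g\,d{\rm vol}_{G^o}.$$

Dropping the last term of $|\nabla\chi|^2$ cancels the warp factor. Since $B^a_i$ is divergence free, $\langle\mathcal D_i\chi\rangle=\partial_i\langle\chi\rangle$. The triangle inequality therefore gives

$$\frac1{{\rm Vol}(X)}\int|\nabla\chi|\,d{\rm vol}\ \ge\ \int\big\langle|\mathcal D\chi|_g\big\rangle\, d{\rm vol}_g\ \ge\ \int\big|\nabla\langle\chi\rangle\big|_g\,d{\rm vol}_g .\tag{2.3}$$

The function $\langle\chi\rangle$ is admissible in the lower-dimensional problem, so $S_{\rm top}\ge S_{\rm RT}$. Both inequalities are saturated when $\chi$ is independent of $\theta$. Hence

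$$S_{\rm top}(A)=S_{\rm RT}(A)\tag{2.4}$$

for every region, and the lifted surface is a global minimum.

There is also a covariant version. If $v^m$ is normal to a spacelike codimension two surface $\Sigma$, the flow of $v^m\mathcal D_m$ carries lifts to lifts and preserves the measure on $X$. The area element of $\Sigma\times X$ thus changes pointwise at the same rate as that of $\Sigma$, and extremal surfaces lift to extremal surfaces.

The least extremal area upstairs therefore gives an entropy no larger than the one downstairs. Cauchy slices lift to Cauchy slices, so (2.3) gives the opposite inequality for maximin areas. The covariant entropies agree whenever the extremal and maximin prescriptions are equivalent [14] in both spacetimes.

## 3 Poincaré Invariant Solutions

### 3.1 The reduced metric

Let $d\geq3$. A Poincaré invariant Einstein frame metric can be written as

$$ds^2=\Omega^2\,(dx_\mu dx^\mu+ds^2_{\mathcal M}),\tag{3.1}$$

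where $\Omega$ is a function on the transverse space $\mathcal M$. Let $u$ be the distance in $\mathcal M$ from the conformal boundary. We consider solutions for which, in a collar $0<u<u_0$,

$$ds^2_{\mathcal M}=du^2+q_{ab}(u,\theta)d\theta^ad\theta^b,\qquad u\Omega\to1,\quad u^{-2}q_{ab}\to G^o_{ab}\quad(u\to0).$$

As for a Fefferman-Graham expansion, we assume that asymptotic relations may be differentiated with $u\partial_u$ and along $X$. These properties are verified for the Coulomb branch in section 4. Define

$$\rho=\Omega^{D-2}\sqrt{\det q/\det G^o},\qquad\bar\rho=\langle\rho\rangle\sim u^{1-d},\qquad\eta=\rho/\bar\rho .\tag{3.2}$$

The contribution of the collar to the functional for $4GS_{\rm top}$ is

$$\int d^{d-1}x\,du\ \bar\rho\,\Big\langle\eta\sqrt{|\partial_x\chi|^2+(\partial_u\chi)^2+q^{ab}\partial_a\chi\partial_b\chi}\Big\rangle .\tag{3.3}$$

Every Poincaré invariant, asymptotically $AdS_{d+1}$ metric has the form (1.3), with some weight $\sigma(u)$ in place of $\bar\rho$. Its entropy is

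$$S[\sigma]=\frac1{4G}\inf_\chi\int d^{d-1}x\,du\ \sigma\sqrt{|\partial_x\chi|^2+(\partial_u\chi)^2}.\tag{3.4}$$

This increases with $\sigma$, and $\bar S=S[\bar\rho]$. We always place the cutoff at $u=\delta$. In comparisons, $\delta\to0$ is taken before the limit of small size.

### 3.2 Small regions

We need to know that small regions probe only the collar. Suppose that $\sigma\sim u^{1-d}$ and that $A$ lies in a ball of radius $R>\delta$. Minimise (3.4) in the collar, with no condition at $u_0$. Intersecting the minimising set with the cylinder over the ball does not increase its area, so we may assume that it lies in this cylinder.

Let $V(u)$ be the Euclidean volume of its section at depth $u$, and let $F(u)$ be the weighted area of its boundary at greater depths. Removing everything beyond depth $u$ gives a competitor, so

$$F(u)\le\sigma V\le C(R/u)^{d-1}.$$

Here and below $C$ denotes positive constants independent of $R$ and $\delta$. The isoperimetric inequality in each section gives

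$$-F'\ \ge\ C\sigma V^{\frac{d-2}{d-1}}\ \ge\ \frac Cu\,F^{\frac{d-2}{d-1}}.$$

Thus $F^{1/(d-1)}$, which is bounded at $u=R$, decreases at least logarithmically until it vanishes. The minimal surface $\Sigma$ is therefore confined to $u\le CR$. For small $R$ it is also minimal for any continuation of $\sigma$ beyond the collar. Integrating the bound on $F$ gives

$$\int_\Sigma u^m\,dA\le CR^m\qquad(m>d-1).\tag{3.5}$$

When $A$ is the ball itself we also use the usual starting point of the small radius expansion: after rescaling by $R$, the surface converges, together with its normal, to the unit hemisphere of AdS. This follows from compactness and regularity of area minimisers [15], with spherical caps as barriers at the boundary. By (3.5), integrals over $\Sigma$ of $u^m$ times a continuous function of the normal converge as well, for $m>d-1$.

### 3.3 Bounds on the entanglement entropy

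Taking $\chi$ independent of $\theta$ in (3.3) gives $S_{\rm top}\le\bar S$, since $\langle\eta\rangle=1$.

For a lower bound we use Moser's method of transporting volume forms [16]. Because $\langle\partial_u\eta\rangle=0$, we can solve $D^2\phi=-\partial_u\eta$ at each $u$. Set

$$w^a=\eta^{-1}D^a\phi,\qquad W(u)=\max_\theta\,q_{ab}w^aw^b .$$

For any admissible $\chi$ let $\bar\chi=\langle\eta\chi\rangle$. Integration by parts on $X$ gives

$$\partial_x\bar\chi=\langle\eta\,\partial_x\chi\rangle,\qquad\partial_u\bar\chi=\langle\eta\,(\partial_u\chi+w^a\partial_a\chi)\rangle .$$

By the triangle and Cauchy-Schwarz inequalities, $|\nabla\bar\chi|$ is at most $\sqrt{1+W}$ times the average in (3.3). The region beyond the collar contributes a non-negative area. Hence, for every sufficiently small region,

$$S\Big[\frac{\bar\rho}{\sqrt{1+W}}\Big]\ \le\ S_{\rm top}\ \le\ S[\bar\rho].\tag{3.6}$$

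No expansion in the fields has been made.

If $\eta=1$ in the collar, then $W=0$ and $S_{\rm top}=\bar S$ exactly. If $\eta-1=O(u^p)$, then $W=O(u^{2p})$. We can use the minimiser for the left side of (3.6) as a trial surface for the right side. For $2p>d-1$, (3.5) then gives

$$0\le\bar S-S_{\rm top}\le\frac1{8G}\int_\Sigma W\,dA\le CR^{2p},\tag{3.7}$$

uniformly in the shape of the region and in the cutoff.

## 4 General Coulomb Branch Solutions

The Coulomb branch metrics are

$$ds^2=H^{-1/2}(dx_\mu dx^\mu+H\,dy^2),\qquad H(y)=\int\frac{d\mu(y')}{|y-y'|^4}.\tag{4.1}$$

The brane distribution $\mu$ on $\mathbb R^6$ has unit mass and compact support, and we put its centre of mass at the origin. With $r=|y|$ and $\xi=y/r^2$,

$$ds^2_{\mathcal M}=H\,dy^2=h(\xi)\,d\xi^2,\qquad h=r^4H=1+\sum_{k\ge2}P_k(\xi).\tag{4.2}$$

Each $P_k$ is a harmonic polynomial of degree $k$. Its coefficients are proportional to the vevs of dimension $k$; in the notation of [4], $P_k=a^I_kY^I_k/r^k$.

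The conformal boundary is thus a regular point, $\xi=0$, of an analytic metric on $\mathcal M$, and $(u,\theta)$ are geodesic polar coordinates about it. It follows that the assumptions of section 3.1 hold and that

$$L=\log(u^3\rho)$$

is analytic in $u$ and vanishes at $u=0$. By scaling, its $u^p$ coefficient is a polynomial in the $P_k$ in which the degrees in each term add up to $p$.

### 4.1 An exact equation for the density

The weighted measure $\Omega^8d{\rm vol}_{\mathcal M}$ is $H\,d^6y$, and its Laplacian is $H^{-1}\partial_i\partial_i$. Therefore

$$\partial_iu\,\partial_iu=H,\qquad\partial_i\partial_iu=H\Theta,\qquad\Theta\equiv\partial_u\log\rho .$$

Let $n_i=H^{-1/2}\partial_iu$ and $U_{ij}=H^{-1}\partial_i\partial_ju$. Then $\partial_u\log H=2U_{ij}n_in_j$. Applying the flat Laplacian to the first equation and using that $H$ is harmonic gives

$$\partial_u\Theta+2\Theta\,U_{ij}n_in_j+U_{ij}U_{ij}=0 .$$

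In terms of the traceless matrix

$$T_{ij}=U_{ij}-\tfrac13\Theta\,(\delta_{ij}-3n_in_j),$$

this is the focusing equation $\partial_u\Theta-\Theta^2/3=-T_{ij}T_{ij}$. Equivalently, with primes denoting $\partial_u$,

$$L''+\frac2uL'-\frac13L'^2=-T_{ij}T_{ij}.\tag{4.3}$$

### 4.2 Agreement through cubic order

In the vacuum $u=1/r$ and $T_{ij}=0$. The right side of (4.3) is therefore quadratic in the vevs. The only regular solution of the linearised equation with $L(0)=0$ is zero, so $L$ has no linear term.

To find the quadratic term we need $T_{ij}$ only to first order. At that order the distance is obtained by integrating $\sqrt h$ along a straight ray, which gives

$$u^{-2}=r^2\big(1-\psi(\xi)\big),\qquad\psi=\sum_k\frac{P_k}{k+1}.$$

Since $\Theta=-3/u$ to this order, $T_{ij}$ is the traceless part of $-\frac{u^3}{2H}\partial_i\partial_ju^{-2}$.

The traceless Hessian is covariant under inversion. The traceless $y$-Hessian of $r^2\psi$ equals $r^{-2}$ times the $\xi$-Hessian of $\psi$, conjugated by the reflection $\delta_{ij}-2y_iy_j/r^2$. From now on derivatives of polynomials are taken with respect to $\xi$. Then $T_{ij}T_{ij}=\frac14u^2(\partial_i\partial_j\psi)^2+O(P^3)$, and integrating (4.3) gives

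$$L=-\sum_{k,l\ge2}\frac{u^{k+l}\,(\partial_i\partial_jP_k\;\partial_i\partial_jP_l)(\theta)}{4(k+1)(l+1)(k+l)(k+l+1)}+O(P^3).\tag{4.4}$$

The polynomials here are evaluated on the unit sphere.

The $u^4$ term is independent of $\theta$, and the cubic terms begin at $u^6$. Hence

$$\eta=1-\frac{u^5}{720}\,\partial_i\partial_jP_2\;\partial_i\partial_jP_3+O(u^6).\tag{4.5}$$

With (3.7) this proves (1.4). Moreover $\eta-1=O(P^2)$, so $W=O(P^4)$. **The top-down entropy equals $\bar S$ through cubic order in the vevs, for all harmonics and all shapes.**

We can also identify the reduced metric. The identity $\partial^2\partial^2P_k^2=4(\partial_i\partial_jP_k)^2$ gives $\langle(\partial_i\partial_jP_k)^2\rangle=4k(k+2)(k^2-1)\langle P_k^2\rangle$. Terms with $k\ne l$ average to zero, so

$$\log(u^3\bar\rho)=-\sum_k\frac{(k-1)(k+2)}{2(k+1)(2k+1)}\langle P_k^2\rangle\,u^{2k}+O(P^3).\tag{4.6}$$

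As a check, recall from [17] that the Kaluza-Klein scalars $s^I$ have kinetic term $-\frac12A_I(\partial s^I)^2$ relative to the Ricci scalar, with

$$A_I=\frac{32k(k-1)(k+2)}{k+1}\,\langle(Y^I)^2\rangle .$$

On the Coulomb branch $s^I=a^I_ku^k/4k$ [4]. The null-null Einstein equation for (1.3) then requires

$$-\Big(\partial_u^2+\frac2u\partial_u\Big)\log(u^3\bar\rho)=\sum_k\frac{k(k-1)(k+2)}{k+1}\langle P_k^2\rangle\,u^{2k-2},$$

and (4.6) satisfies this. To quadratic order, (1.3) is therefore the five-dimensional Einstein metric sourced by the whole scalar tower.

### 4.3 Solutions with $SO(\ell)\times SO(6-\ell)$ symmetry

The Coulomb branch solutions of gauged supergravity [18] are labelled by constants $\beta_1,\dots,\beta_6$. They are given by

$$H=\frac1{s\sqrt\Lambda},\qquad s=\sum_i\frac{y_i^2}{(\lambda+\beta_i)^2},\qquad\Lambda=\prod_i(\lambda+\beta_i),\tag{4.7}$$

where $\lambda(y)$ is the largest root of $\sum_iy_i^2/(\lambda+\beta_i)=1$. Differentiating this relation gives

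$$|\nabla_y\lambda|^2=\frac4s,\qquad \nabla_y^2\lambda=\frac2s\,\partial_\lambda\log\Lambda .$$

Hence $du=-\frac12\Lambda^{-1/4}d\lambda$ and $\rho=\Lambda^{1/4}$. These solutions have $\eta=1$, in accordance with section 2. Their quadrupole is $P_2=3\sum_i\beta_i\xi_i^2-\frac12\xi^2\sum_i\beta_i$.

Now take any $H$ invariant under $SO(\ell)\times SO(6-\ell)$, with $\ell=1,2,3$. These are the three symmetry types considered in [4]. Split $\xi=(\xi_\parallel,\xi_\perp)$ with $\xi_\parallel\in\mathbb R^\ell$, and suppose that

$$P_2=\alpha\,(\xi_\parallel^2-\ell\,\xi^2/6),\qquad \alpha\neq0 .$$

There is a solution (4.7) with the same symmetry and the same quadrupole. If $H$ differs from it near infinity, let $k\ge3$ be the first degree at which the polynomials $P_k$ differ, and call the difference $Q$.

Since $L$ has no linear terms, the two functions $L$ first differ at order $u^{k+2}$, through the product of $P_2$ and $Q$. Equation (4.4) gives

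$$\eta=1+u^{k+2}Y+O(u^{k+3}),\qquad Y=-\frac{\alpha\,\partial_\parallel^2Q}{3(k+1)(k+2)(k+3)}.\tag{4.8}$$

Here $Y$ is a spherical harmonic of degree $k-2\ge1$, and it cannot vanish. If it did, $Q$ would be harmonic and rotation invariant in $\xi_\perp$, and hence independent of $\xi_\perp$. It would then be an $SO(\ell)$ invariant harmonic polynomial in $\xi_\parallel$, which has degree at most one.

**In these symmetry classes, with non-zero quadrupole, $\eta=1$ near the boundary if and only if $H$ coincides there with a gauged supergravity solution.** For branes spread along a line the quadrupole is automatically non-zero, and the corresponding distribution is the semicircle [18].

### 4.4 Multi-centre solutions

Next let $\mu$ consist of $n\ge2$ distinct points, with arbitrary positions and positive weights. We show that **$\eta$ is never identically one near the boundary.** The argument is modelled on the use of conjugate points in the theory of harmonic manifolds [19].

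Adding the point $o=\{\xi=0\}$ makes $\mathcal M$ a six-sphere with $n$ punctures, carrying an analytic metric. The metric is complete, since each stack lies at infinite distance. The function $H$ is analytic and positive on this manifold, except at $o$, where $H=|\xi|^4h$.

Let $J(u,\theta)$ be the Jacobian of the exponential map at $o$, in polar coordinates. It is analytic for all $u>0$, and $\rho=J/H^2$ near $o$.

A complete non-compact manifold has a geodesic from $o$ that minimises length forever. Let its direction be $\theta_0$. Along it $J$ and $H$ are positive for all $u>0$. If $\eta=1$ for small $u$, analytic continuation gives

$$J(u,\theta)=\frac{J(u,\theta_0)}{H(u,\theta_0)^2}\,H(u,\theta)^2\tag{4.9}$$

for all $u>0$ and all $\theta$.

Thus $J$ can vanish only where a geodesic returns to $o$, and there it would have a zero of order eight in $u$. But the order of a zero of $J$ is the multiplicity of the conjugate point, which is at most five. So $o$ has no conjugate points.

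On a complete manifold, the exponential map at a point without conjugate points is a covering map [20]. The punctured sphere is simply connected, so it would be diffeomorphic to $\mathbb R^6$. This is impossible, because it has $n\ge2$ ends.

By analyticity and (4.5), every multi-centre solution therefore has $\eta=1+u^pY+\cdots$ with $Y\neq0$ and an integer $p\ge5$.

### 4.5 The leading difference

For collinear branes we can evaluate $\bar S-S_{\rm top}$ for a small ball by ordinary second order perturbation theory. This calculation is not needed in section 5.

Let $m_k$ be the moments of the distribution. Then $P_k=m_k|\xi|^kC^{(2)}_k(\cos\vartheta)$, where $\vartheta$ is the angle from the line and $C^{(2)}_k$ is a Gegenbauer polynomial. Let $m_k$ be the first moment that differs from that of the semicircle with the same $m_2$, and call the difference $\Delta m_k$. Using $\alpha=12m_2$ and $\partial_\parallel(|\xi|^kC_k^{(2)})=(k+3)|\xi|^{k-1}C^{(2)}_{k-1}$ in (4.8), we get

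$$p=k+2,\qquad Y=-\frac{4m_2\,\Delta m_k}{k+1}\,C^{(2)}_{k-2},\qquad\langle Y^2\rangle=\frac{16(k-1)}{3(k+1)}(m_2\,\Delta m_k)^2 .$$

The lift of the minimal surface of (1.3) has entropy exactly $\bar S$. Its first variation comes only from the normal derivative of $\eta$. At leading order the surface is the hemisphere $\mathbb H^3$, on which $t=u/R$ is also the $u$ component of the Euclidean unit normal. A normal displacement $\varphi$ changes $4GS$ by

$$\int_{\mathbb H^3}dA\,\Big\langle pR^pt^{p+1}Y\varphi+\tfrac12\varphi\,(-\nabla^2+3-D^2)\,\varphi\Big\rangle .$$

We have $\nabla^2t^m=m(m-2)t^m-m(m+1)t^{m+2}$ and $-D^2Y=p(p-4)Y$. The minimum is therefore at

$$\varphi=-\frac{R^p\,t^{p-1}\,Y}{p-1}.$$

Inserting $\int t^{2p}dA=2\pi B(p-1,\frac32)$, where $B$ is the beta function, and $1/4G=N^2/2\pi$, we find

$$\bar S-S_{\rm top}=\frac{8N^2}{3}\,\frac{(k-1)(k+2)}{(k+1)^2}\,B\big(k+1,\tfrac32\big)\,(m_2\,\Delta m_k)^2R^{2k+4}+\cdots .\tag{4.10}$$

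If $m_3\ne0$ this is $\frac{32}{189}N^2m_2^2m_3^2R^{10}$. Both the power in (1.4) and the quartic order are thus attained. For two equal stacks at $\pm a$ we have $k=4$ and $\Delta m_4=-a^4$, and the difference is $\frac{4096}{28875}N^2(aR)^{12}$.

This also shows why the argument of [4] for a sphere independent surface cannot be iterated to all orders. A displacement with zero sphere average drops out of the area at the order where it first appears. It need not vanish, however, and it contributes at twice that order.

## 5 General case

We now ask whether a metric other than (1.3) could give the correct entropies. Return to the setting of section 3 and assume that

$$\eta=1+u^pY(\theta)+o(u^p),\qquad Y\ne0,\qquad p\ge d\ge3 .\tag{5.1}$$

Note that $\langle Y\rangle=0$. Every Coulomb branch solution whose $\eta$ is not identically one near the boundary satisfies (5.1). For $b>0$ define

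$$c(b)=\kappa p^2\,\big\langle Y\,(b-D^2)^{-1}Y\big\rangle,\qquad\kappa=\frac{p+1-d/2}{2p+1}.\tag{5.2}$$

This function is positive and strictly decreasing. We will find that balls require $\bar\rho$ to be lowered by a fraction at least $c(b_{\rm B})u^{2p}$, while ripples allow at most $c(b_{\rm R})u^{2p}$, for two constants $b_{\rm B}<b_{\rm R}$.

### 5.1 Balls

Let $\bar\chi(x,u)$ describe the minimal surface of (1.3) for a ball of radius $R$. In (3.3) use the trial function $\chi=\bar\chi(x,s)$, where $s(u,\theta)$ is defined by

$$u=s+\epsilon,\qquad\epsilon=s^p(s-\delta)Z(\theta),\qquad\langle Z\rangle=0 .$$

Let $n$ be the radial component of the Euclidean unit normal to the original surface. Changing variables from $u$ to $s$ shows that its area element is multiplied by the average of

$$\frac{\bar\rho(s+\epsilon)}{\bar\rho(s)}\;\eta(s+\epsilon,\theta)\,\sqrt{(1+\partial_s\epsilon)^2(1-n^2)+n^2\big(1+q^{ab}\partial_a\epsilon\,\partial_b\epsilon\big)} .$$

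Terms linear in $Z$ or in $\eta-1$ average exactly to zero. As $\delta\to0$ the average is $1+s^{2p}\mathcal Q+o(s^{2p})$, where

$$\begin{aligned}\mathcal Q={}&\langle YZ\rangle\big[p-d+1+(p+1)(1-n^2)\big]+\tfrac12n^2\langle|DZ|^2\rangle\\&+\langle Z^2\rangle\Big[\tfrac12d(d-1)-(d-1)(p+1)(1-n^2)+\tfrac12(p+1)^2n^2(1-n^2)\Big].\end{aligned}\tag{5.3}$$

By section 3.2 we may integrate this over the hemisphere, on which $n=s/R$. The integrals $I_m=\int n^mdA$ are proportional to $B(\frac{m-d+2}2,\frac{d-1}2)$, so $I_{m+2}/I_m=(m-d+2)/(m+1)$. With weight $n^{2p}dA$, the mean values of $n^2$, $1-n^2$ and $n^2(1-n^2)$ are therefore

$$2\kappa,\qquad\frac{d-1}{2p+1},\qquad\frac{2\kappa(d-1)}{2p+3}.$$

Substitution in (5.3) gives

$$\int s^{2p}\mathcal Q\,dA=\kappa I_{2p}R^{2p}\,\big\langle2pYZ+Z(b_{\rm B}-D^2)Z\big\rangle,\qquad b_{\rm B}=\frac{(d-1)(p+2)^2}{2p+3}.$$

Choosing $Z=-p(b_{\rm B}-D^2)^{-1}Y$, we obtain

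$$4G\,(S_{\rm top}-\bar S)\le-\big(c(b_{\rm B})+o(1)\big)I_{2p}R^{2p}.\tag{5.4}$$

For comparison, consider the weight

$$\sigma_*=\bar\rho\,(1-c_*u^{2p})$$

with $c_*$ constant. When its minimal surface is measured with the weight $\bar\rho$, the area is at least $4G\bar S$. This surface also tends to the hemisphere, so

$$4G\,(S[\sigma_*]-\bar S)\ge-\big(c_*+o(1)\big)I_{2p}R^{2p}.\tag{5.5}$$

### 5.2 Rippled half spaces

Next consider the region $x^1<\varepsilon\cos\omega x^2$. Such deformations of a plane were studied in conformal field theory in [21].

It suffices to consider surfaces that are graphs $x^1=\Phi$. Indeed, given $\chi$, let $\Phi$ be the integral over $x^1$ of its difference from the step function. The triangle inequality gives $\int dx^1|\nabla\chi|\ge\sqrt{1+|\nabla\Phi|^2}$, which is the area element of the graph.

Put $\Phi=\varepsilon f\cos\omega x^2$ and expand. The entropy per unit area of the plane changes at second order by $\varepsilon^2\Pi(\omega)/16G$, where

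$$\Pi_{\rm top}=\inf_f\Big\{\int_\delta^{u_0} du\,\bar\rho\,\big\langle\eta\,(f'^2+\omega^2f^2+q^{ab}\partial_af\partial_bf)\big\rangle+\text{interior}\Big\},\qquad f|_{u=\delta}=1 .\tag{5.6}$$

The interior term is non-negative. Similarly, $\Pi[\sigma]=\inf\int du\,\sigma(f'^2+\omega^2f^2)$.

We need a lower bound on $\Pi_{\rm top}$. Write $f=\bar f(u)+g$ with $\langle\eta g\rangle=0$. Differentiating this condition gives $\langle\eta g'\rangle=-\langle\eta'g\rangle$. After dropping the non-negative term $\langle\eta g'^2\rangle$, the average in (5.6) is at least

$$\bar f'^2+\omega^2\bar f^2-2\bar f'\langle\eta'g\rangle+\big\langle\eta\,(\omega^2g^2+q^{ab}\partial_ag\partial_bg)\big\rangle .$$

Minimising over all $g$ at each $u$ bounds this below by $(1-\gamma)\bar f'^2+\omega^2\bar f^2$, where

$$\gamma=p^2u^{2p}\,\big\langle Y(\omega^2u^2-D^2)^{-1}Y\big\rangle\,(1+o(1))\qquad(u\to0).\tag{5.7}$$

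The estimate is uniform in $\omega$, because $\eta'$ has zero mean and $-D^2$ has a spectral gap on such functions. We shrink the collar so that $\gamma<1/2$.

Let $f_0$ minimise $\int_\delta^{u_0}\bar\rho\,(f'^2+\omega^2f^2)\,du$ with $f_0(\delta)=1$ and no condition at $u_0$. Call the minimum $\Pi_0$. For $\bar f=f_0+\zeta$ the cross terms in this integral vanish, and

$$\zeta'^2-\gamma(f_0'+\zeta')^2\ge-\frac{\gamma}{1-\gamma}f_0'^2 .$$

Hence

$$\Pi_{\rm top}\ge\Pi_0-\int du\,\bar\rho\,\frac\gamma{1-\gamma}\,f_0'^2 .\tag{5.8}$$

At large $\omega$, $f_0$ decays exponentially in $z=\omega u$ and tends to the AdS solution. This is proportional to $z^\nu K_\nu(z)$ with $\nu=d/2$, and $(z^\nu K_\nu)'=-z^\nu K_{\nu-1}$. We use the integral

$$M_\mu(m)\equiv\int_0^\infty z^{m-1}K_\mu^2\,dz=\frac{2^{m-3}\,\Gamma(\frac m2)^2\,\Gamma(\frac m2+\mu)\,\Gamma(\frac m2-\mu)}{\Gamma(m)}.$$

Define

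$$E(\omega)=\int du\,\bar\rho\,u^{2p}(f_0'^2+\omega^2f_0^2),$$

which is asymptotic to a positive multiple of $\omega^{d-2p}$. The fraction of $E$ contributed by $f_0'^2$ tends to

$$\frac{M_{\nu-1}(2p+2)}{M_{\nu-1}(2p+2)+M_\nu(2p+2)}=\kappa .$$

The integral in (5.8) is therefore asymptotic to $E$ times the mean of $c(z^2)$, taken in the probability measure proportional to $z^{2p+1}K_{\nu-1}^2dz$.

For each eigenvalue $\lambda$ of $-D^2$, the quantity $1/(z^2+\lambda)$ is a concave function of $z^{-2}$. By Jensen's inequality the mean of $c(z^2)$ is at most $c(b_{\rm R})$, where $1/b_{\rm R}$ is the mean of $z^{-2}$:

$$b_{\rm R}=\frac{M_{\nu-1}(2p+2)}{M_{\nu-1}(2p)}=\frac{2p\,\big(p^2-(d/2-1)^2\big)}{2p+1}.$$

We conclude that

$$\Pi_{\rm top}\ge\Pi_0-\big(c(b_{\rm R})+o(1)\big)E(\omega).\tag{5.9}$$

On the other hand, suppose that $\sigma\le\sigma_*$ in the collar. Using $f_0$ as a trial function, cut off near $u_0$ at exponentially small cost, gives

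$$\Pi[\sigma]\le\Pi_0-\big(c_*+o(1)\big)E(\omega).\tag{5.10}$$

### 5.3 Comparison and interpretation

We first check that $b_{\rm R}>b_{\rm B}$. At fixed $p$, the former decreases with $d$ and the latter increases, so it suffices to set $d=p$. Then

$$b_{\rm R}-b_{\rm B}=\frac{(p+2)(2p^3-p^2+4)}{2(2p+1)(2p+3)}>0 .$$

It follows that $c(b_{\rm R})<c(b_{\rm B})$.

Now let $\sigma$ be any candidate lower-dimensional weight for which

$$c_\sigma=\lim_{u\to0}u^{-2p}\,(1-\sigma/\bar\rho)\tag{5.11}$$

exists, the values $\pm\infty$ being allowed. This holds whenever $\sigma$ and $\bar\rho$ have Fefferman-Graham expansions in real powers and logarithms. No field equations are assumed. At least one of two cases applies.

* If $c_\sigma<c(b_{\rm B})$, choose $c_*$ strictly between them. Then $\sigma\ge\sigma_*$ near the boundary, and (5.4) and (5.5) give $S[\sigma]-S_{\rm top}\ge CR^{2p}$ for all small balls.
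* If $c_\sigma>c(b_{\rm R})$, choose $c_*$ strictly between them. Then $\sigma\le\sigma_*$ near the boundary, and (5.9) and (5.10) give $\Pi_{\rm top}-\Pi[\sigma]\ge C\omega^{d-2p}$ for all large $\omega$.

**Under (5.1), no such lower-dimensional metric reproduces the top-down entanglement entropy.** By section 4 this applies to:

* every Coulomb branch solution with $\partial_i\partial_jP_2\,\partial_i\partial_jP_3\ne0$;
* every finite configuration of two or more separated stacks;
* every solution of section 4.3 that differs near the boundary from the consistent truncation.

For metrics with the source-free falloff $\sigma/\bar\rho=1+O(u^d)$, local counterterms do not change the conclusion. The differences above are then $O(R^d)$ and $O(\omega^0)$. Local terms scale as $R^{d-2},R^{d-4},\dots$ and $\omega^2,\omega^4,\dots$, and so cannot cancel them.

The obstruction has a simple physical meaning. The functional (5.6) is also the action for transverse traceless gravitons, whose wave equation depends only on the weighted geometry of $\mathcal M$ [22]. Functions of $u$ alone are preserved by its wave operator exactly when $\partial_u\log\rho$ is independent of $\theta$, that is, when $\eta=1$. Otherwise the graviton mixes with its massive Kaluza-Klein partners. The same mixing drives the minimal surface to vary over $X$, and the area it saves depends on the shape of the region in a way that a single metric cannot imitate.

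## 6 Conclusions

We have shown that the top-down and Ryu-Takayanagi entropies agree exactly in consistent truncations of the form (2.2). On the whole Coulomb branch they agree through cubic order in the vevs, with the explicit metric (1.3). At quartic order they generically differ, and the difference cannot be absorbed into the five-dimensional metric.

This limits the proposal of [4] to extract the reduced metric from entanglement. Under (5.1), the metric (1.3) accounts for the entropies of all small regions below order $R^{2p}$. At that order, a metric fitted to balls and a metric fitted to ripples must be different.

Several questions remain open. We have not classified the Coulomb branch solutions with $\eta=1$ without a symmetry assumption, and we do not know whether (4.7) exhausts them. The argument of section 5 assumes $p\ge d$, which leaves out some flows driven by sources. It also relies on Poincaré invariance, so bubbling and microstate geometries require a separate analysis.

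## References

[1] S. Ryu and T. Takayanagi, hep-th/0603001.

[2] V. Hubeny, M. Rangamani and T. Takayanagi, arXiv:0705.0016.

[3] A. Lewkowycz and J. Maldacena, arXiv:1304.4926.

[4] P. A. R. Jones and M. Taylor, *Entanglement entropy in top-down models*, arXiv:1602.04825.

[5] K. Skenderis and M. Taylor, hep-th/0603016 and hep-th/0604169.

[6] H.-C. Chang and A. Karch, arXiv:1307.5325.

[7] S. Giusto and R. Russo, arXiv:1405.6185; S. Giusto, E. Moscato and R. Russo, arXiv:1507.00945.

[8] A. Bombini and G. Fardelli, arXiv:1910.01831.

[9] G. Arora, M. Headrick, A. Lawrence, M. Sasieta and C. Wolfe, arXiv:2401.06678, Lemma 3.

[10] F. Aprile and V. Niarchos, arXiv:1410.7773.

[11] V. Balasubramanian, A. Lawrence, A. Rolph and S. F. Ross, arXiv:1704.03448.

[12] M. Freedman and M. Headrick, arXiv:1604.00354; M. Headrick and V. Hubeny, arXiv:1710.09516.

[13] M. Cvetič, H. Lü, C. N. Pope, A. Sadrzadeh and T. A. Tran, hep-th/0003103; A. Baguet, O. Hohm and H. Samtleben, arXiv:1506.01385.

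[14] A. C. Wall, arXiv:1211.3494.

[15] E. Giusti, *Minimal Surfaces and Functions of Bounded Variation*, Birkhäuser (1984).

[16] J. Moser, Trans. Amer. Math. Soc. 120 (1965) 286.

[17] S. Lee, S. Minwalla, M. Rangamani and N. Seiberg, hep-th/9806074.

[18] D. Z. Freedman, S. S. Gubser, K. Pilch and N. P. Warner, hep-th/9906194; I. Bakas and K. Sfetsos, hep-th/9909041; M. Cvetič, S. S. Gubser, H. Lü and C. N. Pope, hep-th/9909121.

[19] A. L. Besse, *Manifolds all of whose Geodesics are Closed*, Springer (1978), chapter 6.

[20] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, vol. II, Wiley (1969), chapter VIII.

[21] T. Faulkner, R. G. Leigh and O. Parrikar, arXiv:1511.05179.

[22] C. Bachas and J. Estes, arXiv:1103.2800.
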